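\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The pebbling number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A move in graph pebbling takes two pebbles off a node and puts one on a
neighbour. A graph with $n$ nodes is Class~0 if $n$ pebbles, however
they are placed, suffice to reach any node. Czygrinow and Hurlbert
asked for the edge probability at which a random graph becomes Class~0.
The answer was known to lie between $(\log n)/n$ and $n^{-1+o(1)}$.
We prove that, with high probability, the random graph process becomes
Class~0 at the very moment when its minimum degree reaches three, and we
find the exact pebbling number of every connected graph in the process.
The main step is to show that all sufficiently good expanders are
Class~0, whatever their diameter. It also follows that the largest girth
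of a Class~0 graph with at most $n$ nodes is of order $\log n$.
\end{abstract}
\maketitle

\subsection*{Introduction}\noindent
Add edges one at a time, in random order, to $n$ isolated nodes. With
high probability the graph becomes connected as soon as its minimum
degree is one, and Hamiltonian as soon as its minimum degree is two
\cite{bollobas}. In both cases a global property is held back only by a
local obstacle. We shall see that pebbling behaves in the same way, and
that here the critical degree is three.

In the pebbling game of Chung \cite{chung}, a move removes two pebbles
from a node and adds one to a neighbour. The {\em pebbling number}
$\pi(G)$ is the least number of pebbles that lets us reach any prescribed
node, no matter where the pebbles start. It is at least the number of
nodes, and $G$ is called {\em Class~0} if equality holds. Adding edges
preserves this property, so it has a threshold in the random graph
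$G(n,p)$.

Clarke, Hochberg and Hurlbert \cite{clarke} showed in 1997 that almost
all graphs are Class~0. Czygrinow, Hurlbert, Kierstead and Trotter
\cite{chkt} proved that diameter $D$ and connectivity $2^{2D+3}$ imply
Class~0. They deduced that the threshold is $o(n^{-1+\varepsilon})$ for
every $\varepsilon>0$, while connectedness gives the lower bound
$(\log n)/n$. The problem of finding the threshold is posed in Hurlbert's
1999 survey \cite{survey} and by Czygrinow and Hurlbert
\cite[Problem~7]{spectrum}. The connectivity criterion cannot close the
gap. Indeed, $G(n,p)$ has connectivity at most about $np$ and diameter at
least about $\log n/\log(np)$, so the criterion requires
$np\geq\exp(c\sqrt{\log n})$ for some $c>0$.

Theorem~\ref{th:random} below solves the problem. The threshold is sharp,
it is located at $p=(\log n+2\log\log n)/n$, and throughout the random
graph process the pebbling number can be read off from the smallest
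degrees.

The idea behind the proof comes from Sj\"ostrand's proof of the cover
pebbling theorem \cite{sjostrand}. He lets each pebble remember how many
original pebbles were spent on it, plays greedily under an efficiency
condition that bounds this value, and draws his conclusion from the
position where play stops. We do the same with piles of pebbles. Our use
of disjoint paths of occupied nodes goes back to \cite{chkt}, and the
obstacle that makes degree three necessary is the one in the Small
Neighborhood Lemma of Cranston, Postle, Xue and Yerger \cite{cranston}.

\subsection*{Pairs, piles and expanders}\noindent
Given a distribution of pebbles, group the pebbles on each node into as
many {\em pairs} as possible. A node is {\em odd} if a pebble is left
over, and this pebble is its {\em spare}. The other nodes, including the
empty ones, are {\em even}. If there are $n$ nodes, $k$ pairs and $q$
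even nodes, the number of pebbles is
\begin{equation}\label{eq:count}
n+2k-q.
\end{equation}
A pair can {\em slide} along any path whose inner nodes are odd. It is
played to the first inner node, the new pebble and the spare there are
played to the next node, and so on, until one pebble arrives at the end.

A {\em pile of order $j$} is a set of $2^j$ pebbles on one node. Several
piles may share a node. The {\em range} of the pile is the ball of radius
$j$ around its node. Without help from other pebbles, a pile can deliver
one pebble to any one node in its range. Following \cite{sjostrand}, the
{\em value} of a pile is the number of original pebbles that were used up
or discarded in making it. For example, four pairs on neighbours of a node
$x$ can be turned into a pile on $x$ of order $2$ and value $8$.

For a set $A$ of nodes, let $N[A]$ consist of $A$ and all its neighbours.
A {\em separation} $(A,S,B)$ is a partition of the nodes into three
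possibly empty sets with no edge between $A$ and $B$. Fix
$$\mu=2^{50},$$
a constant that we have not tried to optimize. We call a graph with
$n\geq4\mu$ nodes an {\em expander} if every separation satisfies
$$|S|\geq\min(\mu|A|,\ \mu|B|,\ n/4).$$
An expander is clearly $\mu$-connected. It also has the following
properties.
\begin{itemize}
\item[(E1)] $|N[A]|\geq\min(\mu|A|,n/4)$ for every set $A$. Hence a ball
of radius $j$ has at least $\min(\mu^j,n/4)$ nodes.
\item[(E2)] If $u$ is an integer with $\mu^u\geq n/4$, the diameter is at
most $2u+3$.
\end{itemize}
For (E1), consider the separation with $S=N[A]\setminus A$. If
$|B|\geq|A|$ the definition gives the bound, and otherwise $|N[A]|>n/2$.
For (E2), suppose that $x$ and $y$ are at distance at least $2u+4$. The
balls of radius $u$ around them have at least $n/4$ nodes each. So do the
spheres of radii $u+1$, $u+2$ and $u+3$ around $x$, since each of them
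separates the two balls. There is no room for five such disjoint sets.

\subsection*{The expander pebbling theorem}\noindent
A sparse random graph is an expander only after a few nodes have been
removed. To deal with those nodes later, we allow a moderate shortage of
pebbles and ask for two pebbles on the target.

\begin{theorem}\label{th:expander}
Every expander is Class~0. More generally, consider a distribution on an
expander with $k\geq1$ pairs and at most $6k$ even nodes. Then a pebble
can be placed on any given node $r$. If $k\geq2$ or $r$ is odd, two
pebbles can be placed on $r$.
\end{theorem}
\begin{proof}
By \eqref{eq:count}, a distribution of $n$ pebbles has exactly $2k$ even
nodes. If $k=0$, every node is already occupied. So the first assertion
follows from the others. Let $Q$ be the set of even nodes.

Suppose first that $k\leq\mu/8$. We may assume that no pair lies on $r$.
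Choose $\min(k,2)$ pairs, and delete all nodes of $Q$ except $r$ and the
nodes carrying the chosen pairs. What remains is $2$-connected. By
Menger's theorem the chosen pairs are joined to $r$ by internally disjoint
paths whose inner nodes are odd. Sliding along them adds $\min(k,2)$
pebbles to $r$, as required.

From now on $k>\mu/8$, so that $K=\log_2k>47$. We will place two pebbles
on $r$.

\medskip\noindent{\em Step 1: Merging piles.}
Leave the spares alone and regard each pair as a pile of order $1$ and
value $2$. We shall play under this efficiency condition:
{\em A pile of order $j$ has value at most $4^j$.}

Whenever a node $x$ lies in the range of $4^j$ piles of the same order
$j$, let each of them deliver a pebble to $x$, and discard what is left of
them. The delivered pebbles form a pile of order $2j$. Its value is at
most $4^j\cdot4^j=4^{2j}$, so the condition still holds. The number of
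piles goes down, so eventually no further merge is possible.

The total value is still $2k$. Since $\sum_{j\geq1}2^{-j}=1$, there is an
order $j$ whose piles have total value at least $2k/2^j$. Fix this $j$,
let $M$ be the number of piles of order $j$, and forget all other piles.
The efficiency condition gives
\begin{equation}\label{eq:many}
M\geq2k/8^j.
\end{equation}
No node lies in $4^j$ of the ranges. Hence, if $M'$ of the piles have
their ranges inside a set $W$, then (E1) gives
\begin{equation}\label{eq:spread}
M'\min(\mu^j,n/4)\leq4^j|W|.
\end{equation}

This already settles the case $n<2^{15}k$. Apply \eqref{eq:spread} to all
the piles, with $|W|=n$. If $\mu^j\leq n/4$, then \eqref{eq:many} yields
$(\mu/32)^j<2^{14}$, which is false. Therefore $M\leq4^{j+1}$, and
\eqref{eq:many} yields $j\geq(K-1)/5$. By (E2) with
$u=\lceil(K+13)/50\rceil$, the diameter $D$ satisfies
$$D+1\leq2u+4<\frac{K+13}{25}+6<\frac{K-1}{5}\leq j.$$
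So a single pile can bring two pebbles to $r$.

In the remaining steps we assume that $n\geq2^{15}k$. We will find a well
connected subgraph $H$ of odd nodes, feed pebbles into it from the piles,
and slide them to places from which $r$ can be reached.

\medskip\noindent{\em Step 2: The subgraph $H$.}
We use a standard pruning argument for expanders. Let $Y$ be a largest
set of odd nodes such that $|Y|\leq n/16$ and at most $2|Y|$ odd nodes
outside $Y$ have a neighbour in $Y$. (The empty set qualifies.) Then
$|N[Y]|\leq3|Y|+6k<n/4$. By (E1) we get $\mu|Y|\leq3|Y|+6k$, and so
$|Y|\leq k$. Put $X=Q\cup Y$, and let $H$ be the graph obtained by
deleting $X$. Then $|X|\leq7k$. We claim that every separation $(A,S,B)$
of $H$ satisfies
\begin{equation}\label{eq:H}
|S|\geq\min(2|A|,\ 2|B|,\ n/8).
\end{equation}
Suppose that $|A|\leq|B|$ and $|S|<2|A|$. The set $Y\cup A$ is larger than
$Y$ and has at most $2|Y|+|S|<2|Y\cup A|$ odd neighbours outside itself.
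It must therefore violate the size restriction, so $|A|>n/16-k>n/20$. As
$(A,S\cup X,B)$ is a separation of the expander, we obtain
$|S|\geq n/4-7k>n/8$. This proves \eqref{eq:H}.

\medskip\noindent{\em Step 3: From $H$ to the target.}
We claim that there is a set $T$ of at most $2(7k)^{1/10}$ nodes of $H$
such that a pair on each node of $T$ can be played into a pair on $r$. If
$r\notin X$, take $T=\{r\}$.

Let $r\in X$ and put $b=2^{10}$. Since $(b+1)|X|\leq n/4$, property (E1)
gives $|N[A]|\geq(b+1)|A|$ for all $A\subseteq X$. By Hall's theorem there
are pairwise disjoint sets $\Gamma(x)\subseteq N[x]$ of size $b+1$, one
for each $x\in X$. Remove one element from each set, in such a way that
none of them contains $r$. Draw an arc from each $x\in X$ to the $b$
remaining elements of $\Gamma(x)$. Every node has indegree at most one and
$r$ has indegree zero, so the nodes reachable from $r$ form a tree rooted
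at $r$. Its inner nodes lie in $X$ and have $b$ children each. Its leaves
lie in $H$, and there are at most $b|X|$ of them.

Let $\lambda(x)$ be the number of leaves in the subtree rooted at $x$. We
show by induction that a pair on $x$ can be produced from pairs on at most
$\lambda(x)^{1/10}$ of these leaves. This is trivial for a leaf. For an
inner node $x$, produce a pair on each of the two children with the
smallest $\lambda$, and play both pairs to $x$. By concavity, the number
of leaves needed is at most
$$\frac2b\sum_{y\in\Gamma(x)}\lambda(y)^{1/10}
\leq2\left(\frac{\lambda(x)}b\right)^{1/10}=\lambda(x)^{1/10}.$$
Taking $x=r$ proves the claim.

\medskip\noindent{\em Step 4: From the piles to $H$.}
Put $m=3|T|$, so that $m<8k^{1/10}<k^{1/4}$. Using only the piles, we now
place one extra pebble on each node of some set $U$ of $m$ nodes of $H$.

If $2^j>k^{1/4}$, one pile is enough. Let $u=\lceil(K+3)/50\rceil$. By
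(E1), the ball of radius $u$ around the pile has at least $8k$ nodes, and
so at least $m$ nodes of $H$. Sending a pebble to each of $m$ such nodes
costs at most
$$m2^u<16k^{1/10}(8k)^{1/50}<17k^{3/25}<k^{1/4}$$
pebbles, where the last inequality uses $k>2^{47}$.

If $2^j\leq k^{1/4}$, then $M\geq2k^{1/4}>2m$ by \eqref{eq:many}. Start
with $U$ empty. As long as $|U|<m$, let an unused pile deliver a pebble to
a node outside $X\cup U$, and add that node to $U$. If we got stuck, more
than $M/2\geq k/8^j$ piles would have their ranges inside $X\cup U$. This
set has at most $8k<n/4$ nodes, so (E1) would force $\mu^j<n/4$. Then
\eqref{eq:spread} would give $(\mu/32)^j\leq8$, which is false.

\medskip\noindent{\em Step 5: Across $H$.}
Every node of $H$ still has its spare. Form a network with a source, a
sink, and two copies $y^-,y^+$ of each node $y$ of $H$. Its arcs are
\begin{itemize}
\item $y^-\to y^+$, of capacity $1$, for every $y$;
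\item $y^+\to z^-$, of infinite capacity, whenever $y$ and $z$ are
adjacent;
\item source${}\to y^-$, of capacity $1$, for $y\in U$;
\item $y^-\to{}$sink, of capacity $2$, for $y\in T$.
\end{itemize}
Take a cut of finite capacity. Let $A$ be the set of nodes with both
copies on the source side, let $B$ be the set of nodes $y$ with $y^-$ on
the sink side, and let $S$ be the rest. Then $(A,S,B)$ is a separation of
$H$, and the capacity of the cut is
$$|U\cap B|+|S|+2|T\setminus B|.$$
This is clearly at least $2|T|$ if $|S|\geq2|B|$ or $|S|\geq n/8$.
Otherwise $|S|\geq2|A|$ by \eqref{eq:H}. In that case
$|S|\geq\frac23|A\cup S|\geq\frac23|U\setminus B|$, and the capacity is at
least $\frac23|U|=2|T|$.

Hence there is an integer flow of value $2|T|$. It yields paths in $H$,
possibly of length zero, that start at distinct nodes of $U$, with two
paths ending at each node of $T$. No node is a non-final node of two
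paths. For each path of positive length, pair the extra pebble at its
start with the spare there, and slide. No spare is needed twice, so every
node of $T$ ends up with at least two pebbles. Step~3 turns these into two
pebbles on $r$.
\end{proof}

\subsection*{Expanders with some nodes of small degree}\noindent
For a connected graph, let $d_1\leq d_2$ be the first two terms of the
increasing degree sequence, and let $\ell$ be the number of nodes of
degree one. We call $N[v]$ the {\em star} of the node $v$.

\begin{theorem}\label{th:stars}
Let $G$ be a connected graph with $n$ nodes and $d_2\leq3$. Suppose there
is a set $L$ of nodes with pairwise disjoint stars such that $G-Y$ is an
expander whenever $L\subseteq Y\subseteq N[L]$. Then
$$\pi(G)=n+6-d_1-d_2+\max(\ell-2,0).$$
\end{theorem}
\begin{proof}
Write the right-hand side as $n+E$. Note that $E\geq\ell$, with equality
only if $d_1=d_2=3$. Note also that
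\begin{equation}\label{eq:E}
E=2+\max_{|W|\geq2}\ \sum_{w\in W}(2-\deg w),
\end{equation}
where $W$ runs over sets of nodes. Since $G-L$ is an expander, every node
of degree at most three belongs to $L$.

\medskip\noindent{\em The lower bound.}
Let $r$ and $v$ be distinct nodes of degrees $d_1$ and $d_2$. Leave the
star of $r$ empty. Put $7$ pebbles on $v$ and $3$ pebbles on each node of
degree one other than $r$ and $v$, and leave the neighbours of all these
nodes empty. Put one pebble on each remaining node. This makes $n+E-1$
pebbles.

\begin{figure}[h]
\begin{picture}(220,70)(-10,-35)
\put(0,0){\circle*{7}}
\put(30,20){\circle*{7}}
\put(30,0){\circle*{7}}
\put(30,-20){\circle*{7}}
\put(0,0){\line(3,2){30}}
\put(0,0){\line(1,0){60}}
\put(0,0){\line(3,-2){30}}
\put(30,20){\line(1,0){30}}
\put(30,-20){\line(1,0){30}}
\put(60,-30){\framebox(80,60){$1$ on each node}}
\put(140,15){\line(1,0){30}}
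\put(140,-15){\line(1,0){30}}
\put(170,15){\circle*{7}}
\put(170,-15){\circle*{7}}
\put(170,15){\line(2,-1){30}}
\put(170,-15){\line(2,1){30}}
\put(200,0){\circle*{7}}
\put(-13,-2){$v$}
\put(207,-2){$r$}
\put(-3,7){$7$}
\put(28,26){$0$}
\put(28,6){$0$}
\put(28,-14){$0$}
\put(168,21){$0$}
\put(168,-9){$0$}
\put(198,7){$0$}
\end{picture}
\caption{With $d_1=2$ and $d_2=3$, these $n$ pebbles cannot reach $r$.}
\end{figure}

Split the graph into the stars just mentioned and single nodes, and give
each part a score. The star of $r$ scores the number of pebbles on it. Any
other star scores $\lfloor(x+2y)/4\rfloor$ if it has $x$ pebbles on its
centre and $y$ pebbles elsewhere. A single node with $x$ pebbles scores
$\max(x-1,0)$. A move within a part does not raise its score. A move
between two parts cannot start at the centre of a star, so it lowers the
score of the first part by at least one, and it raises the score of the
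second by at most one. The total score starts at $1$. Thus the star of $r$
never holds two pebbles, and $r$ is never reached.

\medskip\noindent{\em The upper bound.}
Take a distribution of $n+E$ pebbles and an empty target $r$. This time
the parts are the stars of all nodes in $L$ and the single nodes outside
$N[L]$. The {\em excess} of a part is its initial number of pebbles minus
its number of nodes. The excesses sum to $E$.

We begin by playing the pairs off $L$. Suppose that $v\in L$ carries $a$
pairs, that its neighbours carry $b$ pairs in all, and that $t$ of its
neighbours are odd. The excess $e_v$ of its star is at most
$2a+2b+t-\deg v$. Play one pair from $v$ to each odd neighbour as long as
the pairs last, and play any remaining pairs to a single neighbour. Let
$k_v$ be the resulting number of pairs on the neighbours. If $a\leq t$,
then $k_v=a+b$. If $a>t$, then
$k_v=b+t+\lfloor(a-t)/2\rfloor\geq b+(a+t-1)/2$. In both cases
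$a\leq2k_v+1$, and
\begin{equation}\label{eq:excess}
e_v\leq\begin{cases}
2k_v&\text{if }a\leq t,\\
4k_v+2-\deg v&\text{if }a>t.
\end{cases}
\end{equation}
In particular, a star with $k_v=0$ has excess at most $1$ if $\deg v=1$,
and at most $0$ otherwise. The excess of a single node is at most twice
its number of pairs.

Let $k$ be the total number of pairs after these moves. If $k=0$, then
$E\leq\ell$. So $d_1=3$ and $E=0$, and every part has excess zero. This
excludes the second case of \eqref{eq:excess}, so there were no pairs to
begin with. But then the $n$ pebbles occupy all nodes, including $r$.
Hence $k\geq1$.

Let $Y$ consist of $L$ and of all stars that have $k_v=0$ and do not
contain $r$. The expander $G-Y$ carries all $k$ pairs. Let us estimate its
number of pebbles minus its number of nodes. The stars that were deleted
entirely had total excess at most $\ell\leq E$. In any other star, playing
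the pairs and deleting the centre lowered the difference by at most
$(2a+1)-a-1=a\leq2k_v+1$. At most one of these stars has $k_v=0$, so the
losses sum to at most $3k+1\leq4k$. The difference is therefore at least
$-4k$. By \eqref{eq:count} there are at most $6k$ even nodes in $G-Y$, and
Theorem~\ref{th:expander} applies.

If $r\notin L$, then $r$ lies in $G-Y$ and we are done. If $r\in L$, all
its neighbours lie in $G-Y$. We can put two pebbles on one of them, and so
reach $r$, unless $k=1$ and the star of $r$ is empty. In that last case
the star of $r$ has excess $-1-\deg r$. Consider the part that contains
the only pair. If its excess is at most $2$, then
$$E\leq1-\deg r+|\{w\neq r:\deg w=1\}|\leq\ell-1,$$
a contradiction. Otherwise, by \eqref{eq:excess}, it is the star of a node
$v\neq r$ and has excess at most $6-\deg v$. Then \eqref{eq:E} gives
$$E\leq1+(2-\deg r)+(2-\deg v)+|\{w\neq r,v:\deg w=1\}|\leq E-1,$$
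again a contradiction.
\end{proof}

\subsection*{Random graphs}\noindent
Give the edges of the complete graph on $n$ nodes independent uniform
labels in $[0,1]$, and let $G_p$ contain the edges with label at most $p$.
Then $G_p$ is distributed as $G(n,p)$, and as $p$ grows we see the random
graph process. {\em With high probability} means with probability tending
to one as $n\to\infty$.

We need a theorem of Erd\H os and R\'enyi \cite{erdos}; see also
\cite[Chapter~3]{bollobas}. If $i\geq0$ and $c$ are fixed and
$p=(\log n+i\log\log n+c)/n$, then the number of nodes of degree at most
$i$ in $G(n,p)$ converges in distribution to a Poisson variable with mean
$e^{-c}/i!$.

\begin{theorem}\label{th:random}
With high probability the following holds for all $p$ simultaneously.
The graph $G_p$ is Class~0 if and only if its minimum degree is at least
three, and if $G_p$ is connected, then
$$\pi(G_p)=n+\max(6-d_1-d_2,0)+\max(\ell-2,0).$$
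In particular, for $p=(\log n+2\log\log n+c)/n$ with $c$ fixed,
$$\lim_{n\to\infty}\Pr\bigl(G(n,p)\text{ is Class 0}\bigr)
=\exp(-e^{-c}/2).$$
\end{theorem}
\begin{proof}
Put
$$p_0=\frac{0.99\log n}n,\qquad p_1=\frac{\log n+2.5\log\log n}n.$$
By the Erd\H os--R\'enyi theorem and monotonicity, with high probability
$G_{p_0}$ has an isolated node, and $G_{p_1}$ has minimum degree three and
at least two nodes of that degree.

As is usual in hitting time arguments, we set the nodes of small degree
apart. Let $h=(\log n)^{4/5}$, and let $L$ be the set of nodes of degree
less than $h$ in $G_{p_0}$. We claim that the following hold with high
probability.
\begin{itemize}
\item[(R1)] In $G_{p_0}$, any two disjoint sets of at least
$n/\sqrt{\log n}$ nodes are joined by an edge.
\item[(R2)] In $G_{p_1}$, every set of $w\leq n/(\log n)^{1/3}$ nodes
spans at most $w(\log n)^{3/4}$ edges.
\item[(R3)] In $G_{p_1}$, no two nodes of $L$ are within distance four, no
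node of $L$ lies on a cycle of length at most four, and
$|N[L]|\leq\sqrt n$.
\end{itemize}

With $m=\lceil n/\sqrt{\log n}\,\rceil$, the probability that (R1) fails
is at most $(en/m)^{2m}e^{-p_0m^2}=o(1)$.

For (R2), put $t=(\log n)^{3/4}$ and $x=w/n\leq(\log n)^{-1/3}$. For large
$n$, the probability that some set of size $w\geq1$ spans more than $tw$
edges is at most
$$\left(\frac{en}w\right)^w\left(\frac{ewp_1}{2t}\right)^{tw}
\leq\left(\frac ex\,(2x^{1/4})^t\right)^w\leq x^w\leq(\log n)^{-w/3}.$$
The sum over $w$ tends to zero.

For (R3), fix a set $F$ of at most five nodes. The probability that a
given node of $F$ has fewer than $h$ neighbours outside $F$ in $G_{p_0}$
is at most
$$\sum_{i<h}(np_0)^i(1-p_0)^{n-5-i}=n^{-0.99+o(1)}.$$
These events are independent of each other and of the labels inside $F$.
So the expected number of paths of length $i\leq4$ in $G_{p_1}$ that join
two nodes of $L$ is at most $n^{i+1}p_1^in^{-1.98+o(1)}=o(1)$. The
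expected number of cycles of length $i\leq4$ that meet $L$ is at most
$n^ip_1^in^{-0.99+o(1)}=o(1)$. Finally, the expected size of $N[L]$ is at
most $(n+n^2p_1)n^{-0.99+o(1)}=n^{0.01+o(1)}$. Markov's inequality gives
(R3).

Assume all these properties, and let $G=G_p$ for any $p$ with
$p_0\leq p\leq p_1$. Stars and neighbours now refer to $G$. By (R3), the
stars of the nodes in $L$ are disjoint, and a node outside $L$ has at most
one neighbour in $N[L]$. So if $L\subseteq Y\subseteq N[L]$, the graph
$G-Y$ has at least $n-\sqrt n$ nodes and minimum degree at least $h-1$.

Suppose that $G-Y$ has a separation with $|A|\leq|B|$ and $|S|<\mu|A|$.
By (R1) we have $|A|<n/\sqrt{\log n}$. For large $n$, the set $W=A\cup S$
then has fewer than $(\mu+1)|A|\leq n/(\log n)^{1/3}$ nodes, and it spans
at least
$$\frac{(h-1)|A|}2>\frac{h-1}{2(\mu+1)}\,|W|>(\log n)^{3/4}|W|$$
edges. This contradicts (R2), so $G-Y$ is an expander.

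In particular $G-L$ is connected. Since no edge joins two nodes of $L$,
the graph $G$ is connected unless it has an isolated node. Also $G$ has at
least two nodes of degree at most three, because $G_{p_1}$ does. Whenever
$G$ is connected, Theorem~\ref{th:stars} therefore gives the stated
formula, and its value is $n$ exactly when $d_1=3$.

It follows that $G_{p_1}$ is Class~0, and so is $G_p$ for every $p>p_1$.
For $p<p_0$ there is an isolated node. This proves the assertion about the
process. The limit follows from the Erd\H os--R\'enyi theorem with $i=2$.
\end{proof}

\noindent
Once the random graph is connected, its pebbling number thus descends to
$n$ according to the following table.

\begin{center}
\begin{tabular}{|l|c|}
\hline {\bf two smallest degrees} & {\bf pebbling number}\\
\hline\hline $(1,1)$ & $n+\ell+2$\\
\hline $(1,2)$ & $n+3$\\
\hline $(1,3)$ or $(2,2)$ & $n+2$\\
\hline $(2,3)$ & $n+1$\\
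\hline both at least $3$ & $n$\\
\hline
\end{tabular}
\end{center}

\subsection*{Regular graphs and girth}\noindent
Theorem~\ref{th:expander} does not require the degrees to grow with $n$,
and this closes another gap. Let $g_0(n)$ be the largest finite girth of a
Class~0 graph with at most $n$ nodes. Czygrinow and Hurlbert \cite{girth}
proved a lower bound of order $\sqrt{\log n}$, and it is known that
$g_0(n)\leq1+2\log_2n$; see \cite[Section~4]{progress}.

\begin{theorem}
Let $G$ be a $d$-regular graph with $d\geq1$ and $n\geq2^{52}$ nodes. If
all its adjacency eigenvalues but the first have absolute value at most
$2^{-26}d$, then $G$ is Class~0. Consequently, for fixed $d\geq2^{54}$ a
random $d$-regular graph is Class~0 with high probability, and
$g_0(n)=\Theta(\log n)$.
\end{theorem}
\begin{proof}
The expander mixing lemma \cite{krivelevich} says that if $\theta$ bounds
these eigenvalues in absolute value, then the number of edges between
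disjoint sets $A$ and $B$ differs from $d|A||B|/n$ by at most
$\theta\sqrt{|A||B|(1-|A|/n)(1-|B|/n)}$. For a separation with
$0<|A|\leq|B|$, this gives
$$2^{52}|A||B|\leq(n-|A|)(n-|B|)\leq n(|A|+|S|).$$
If $|S|<n/4$, then $|B|>3n/8$, and so $|S|\geq(\frac32\mu-1)|A|\geq\mu|A|$.
Thus $G$ is an expander and Theorem~\ref{th:expander} applies.

By Friedman's theorem \cite{friedman}, for any fixed $\varepsilon>0$ we
may take $\theta=2\sqrt{d-1}+\varepsilon$ in a random $d$-regular graph,
with high probability. If $\varepsilon$ is small and $d\geq2^{54}$, this
is at most $2\sqrt d\leq2^{-26}d$.

Finally, fix a prime $s>2^{54}$ with $s\equiv1\pmod4$. For every large
prime $t\equiv1\pmod{4s}$, Lubotzky, Phillips and Sarnak \cite{lps}
construct an $(s+1)$-regular graph with $t(t^2-1)/2$ nodes and girth at
least $2\log_st$, for which we may take $\theta=2\sqrt s$. These graphs
are Class~0. By the prime number theorem for arithmetic progressions, for
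large $n$ there is such a $t$ between $n^{1/3}/2$ and $n^{1/3}$. Hence
$g_0(n)=\Omega(\log n)$.
\end{proof}

\end{document}
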